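\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hs}{\mathsf H}
\newcommand{\db}{\bar\partial}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Chern classes and holomorphic forms of SKT manifolds}
\author{Claude}
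\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study SKT structures with no invariance assumption. We prove that every SKT structure on a nilmanifold has vanishing rational Chern classes and carries a closed holomorphic form of odd degree. The proof rests on an index formula valid on all compact SKT manifolds. This formula also bounds the $\chi_y$-genus by the Betti numbers, as in K\"ahler geometry. Together with the recent solution of the Streets--Tian conjecture, it gives a numerical K\"ahler criterion in every dimension, extending the classical one for surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric with fundamental form $\omega$ is \emph{strong K\"ahler with torsion} (SKT), or \emph{pluriclosed}, if $\partial\db\omega=0$. Equivalently, the torsion $3$-form of its Bismut connection is closed \cite{Bis}. Every compact complex surface has such a metric \cite{Gau}. In higher dimensions, few obstructions are known outside the homogeneous setting.

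Nilmanifolds $\Gamma\backslash N$ are the basic test case. Completing the work of Enrietti, Fino and Vezzoni \cite{EFV}, Arroyo and Nicolini \cite{AN} proved that a nilmanifold with an \emph{invariant} SKT structure is at most $2$-step. Small deformations of invariant complex structures are again invariant \cite{Rol,HST}. However, a nilmanifold can carry quite different complex structures, to which Lie algebra methods do not apply. Already the torus $T^6$ has complex structures with $c_1\neq0$ (see \cite{Som,Cat} and Example \ref{ex-som}).

For general compact SKT manifolds, Cavalcanti \cite{Cav} found a Hodge decomposition of the de Rham cohomology twisted by the torsion. Very recently, such manifolds were shown to be K\"ahler if they are also balanced \cite{CZ,CM} or Hermitian-symplectic \cite{V}; see \cite{RT} for threefolds. The last results require a second special structure. We ask what follows from the SKT condition alone.

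\begin{problem}\label{problem}
What does an SKT metric impose on a compact complex manifold? In particular, what does it impose on an arbitrary complex structure on a nilmanifold?
\end{problem}

Our result on nilmanifolds holds in every dimension and for every nilpotency step.

\begin{theorem}\label{main}
Let $X$ be a compact SKT manifold homotopy equivalent to a nilmanifold. Then all Chern classes of $X$ vanish in $H^*(X,\QQ)$. Moreover, $X$ carries a non-zero closed holomorphic form of odd degree.
\end{theorem}

We expect $X$ to be biholomorphic to a nilmanifold with an invariant complex structure, and hence at most $2$-step. We do not prove this. Theorem \ref{main} establishes two consequences of that expectation, and the full classification remains open.

The other two results concern all compact SKT manifolds. Put $\chi^q=\chi(X,\Omega^q_X)$; these Chern numbers are the coefficients of Hirzebruch's $\chi_y$-genus. Let $b_\ev$ and $b_\odd$ be the sums of the even and of the odd Betti numbers.

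\begin{theorem}\label{betti}
Every compact SKT manifold satisfies
\[
\sum_q\max\{(-1)^q\chi^q,0\}\le b_\ev,\qquad \sum_q\max\{(-1)^{q+1}\chi^q,0\}\le b_\odd .
\]
In particular, $\sum_q|\chi^q|\le b_\ev+b_\odd$.
\end{theorem}

For K\"ahler manifolds this follows from the Hodge decomposition, while for general complex manifolds no such bound exists \cite{LeB}. By Kotschick \cite{Kot}, the combinations of the $\chi^q$ are the only rational combinations of Chern numbers of projective manifolds that are bounded in terms of Betti numbers. Thus Theorem \ref{betti} determines all such combinations for SKT manifolds too.

Let $\eta_p$ be the dimension of the space of holomorphic $p$-forms $\phi_p$ that extend to a sum $\phi=\phi_p+\phi_{p+2}+\cdots$, with $\phi_j$ of type $(j,0)$, satisfying
\begin{equation}\label{hol}
\db\phi+2i\,\partial\omega\wedge\phi=0 .
\end{equation}
If $n=\dim_\CC X$, then $\eta_p=h^{p,0}$ for $p\ge n-1$. We write $h_A^{p,q}$ for the Aeppli numbers.

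\begin{theorem}\label{criterion}
Every compact SKT manifold $X$ satisfies
\[
\chi(X,\Oo_X)=\sum_p(-1)^p\eta_p\qquad\text{and}\qquad \sum_{p\ \odd}h_A^{p,0}\ \ge\ \sum_{p\ \odd}\eta_p .
\]
Equality holds in the inequality if and only if $X$ is K\"ahler. In particular, $X$ is K\"ahler if $h_A^{p,0}=0$ for all odd $p<n$.
\end{theorem}

For surfaces, this is the classical statement that $h^{0,1}\ge h^{1,0}$, with equality exactly in the K\"ahler case (see \cite{Buc,Lam}). Our argument shows that equality makes $X$ Hermitian-symplectic. The passage from there to K\"ahler is the Streets--Tian conjecture \cite{ST}, for which we quote the preprint \cite{V}. Theorems \ref{main} and \ref{betti} do not depend on it.

We now describe the proofs. The metric splits the differential forms into subbundles $W^0,\dots,W^n$. Cavalcanti \cite{Cav} showed that they are preserved by a Dirac operator $D$ whose square is the twisted de Rham Laplacian. We compute the index of $D$ on $W^q$ and find $(-1)^q\chi^q$. Since the kernel of $D$ is controlled by topology, this gives Theorem \ref{betti}. On $W^0$ the kernel consists of the solutions of \eqref{hol}, which leads to Theorem \ref{criterion}.

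For Theorem \ref{main} we twist $D$ by unitary representations of $\Gamma$, following the ideas of Lusztig \cite{Lus} and Green--Lazarsfeld \cite{GL}. We show that $D$ fails to be invertible only at the trivial representation, and only to finite order. Since $\Gamma$ need not be abelian, this is expressed as a statement about its augmentation ideal. We deduce that the index class of $D$ comes from every larger lattice of $N$. This makes the Chern classes infinitely divisible.

Section \ref{prelim} collects the background. Section \ref{dirac} treats the operator $D$ and proves Theorem \ref{betti}. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{last} contains the proof of Theorem \ref{criterion}, applications and examples.

\section{Preliminaries}\label{prelim}

\subsection{SKT structures and twisted cohomology}
Throughout, $(X,J,g)$ is a compact connected SKT manifold of complex dimension $n$, and $\omega=g(J\cdot,\cdot)$. The real $3$-form $H=i(\db-\partial)\omega$ is closed, so $d_H=d-H\wedge$ has square zero. It satisfies
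\begin{equation}\label{conj}
e^{-i\omega}\,d_H\,e^{i\omega}=d+2i\,\partial\omega\wedge .
\end{equation}
The operator $D=i(d_H-d_H^*)$ is self-adjoint and elliptic, and it reverses the parity of forms. Its square is $d_Hd_H^*+d_H^*d_H$, so its kernel $\Hh=\Hh_\ev\oplus\Hh_\odd$ is the cohomology of $d_H$. The filtration by degree gives a spectral sequence from de Rham cohomology to this cohomology. Hence
\begin{equation}\label{bound}
\dim\Hh_\ev\le b_\ev,\qquad\dim\Hh_\odd\le b_\odd .
\end{equation}

\subsection{Lattices in nilpotent Lie groups}
Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $N$ of dimension $2n$. It has a central series
\[
\{1\}=\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_{2n}=\Gamma
\]
with infinite cyclic quotients. Put $G_i=\Gamma/\Gamma_i$. For $i<2n$, let $z_i$ generate the central subgroup $\Gamma_{i+1}/\Gamma_i$ of $G_i$. We use the following standard facts (see \cite{HMR} for the homological ones).
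\begin{enumerate}
\item[(N1)] Each $G_i$ has polynomial growth, and $|m|$ is bounded by a polynomial in the word length of $z_i^m$.
\item[(N2)] $\Gamma$ acts unipotently on the finite-dimensional space $H_*(\Gamma_i,\CC)$.
\item[(N3)] $H^1(\Gamma,\rho)=0$ for every non-trivial irreducible finite-dimensional representation $\rho$.
\item[(N4)] For $k>0$, the direct limit of $H_k(\Gamma',\ZZ)$ over the lattices $\Gamma'\supset\Gamma$ of $N$ is a $\QQ$-vector space. Indeed, it is the homology of the rational Mal'cev completion.
\end{enumerate}

\subsection{Index classes}\label{index}
Let $A$ be a unital $C^*$-algebra, and consider a Hilbert $A$-module with grading operator $\varepsilon$. Call a compact self-adjoint operator $k$ \emph{admissible} if $-\varepsilon+k$ is invertible. The positive spectral projections of $-\varepsilon+k$ and $-\varepsilon$ then differ by a compact operator, so they define a class $[k]\in K_0(A)$. This class is constant along norm-continuous admissible paths.

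Let $F$ be odd and self-adjoint, with $\|F\|\le1$ and $1-F^2$ compact. Fix a continuous odd function $\kappa:\RR\to[-1,1]$ equal to $1$ on $[\frac12,\infty)$, and put $s=\sqrt{1-\kappa^2}$. For $t\ge1$ set
\begin{equation}\label{kt}
k_t=2\varepsilon\,s(tF)^2+2\,\kappa(tF)s(tF).
\end{equation}
Then $k_t$ is compact, $(-\varepsilon+k_t)^2=1$, and $[k_t]=\ind F$ is the usual index of $F$.

We need the Baum--Connes isomorphism for amenable groups \cite{HK}: for $M=\Gamma\backslash N$, the assembly map $K_0(M)\to K_0(C^*\Gamma)$ is bijective. It sends the class of a Dirac operator to the index of its lift to the universal cover. If $p:M\to M'=\Gamma'\backslash N$ is a finite covering, lifting operators from $M'$ to $M$ corresponds to the restriction of scalars $K_0(C^*\Gamma')\to K_0(C^*\Gamma)$.

\section{A Dirac operator on SKT manifolds}\label{dirac}

In this section we decompose $D$ and compute the index of each piece. Extend $g$ complex bilinearly. For a tangent vector $v$, define operators on complex forms by
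\[
c(v)=v^\flat\wedge{}-\iota_v,\qquad \hat c(v)=v^\flat\wedge{}+\iota_v .
\]
These are two anticommuting Clifford actions. For $Z\in T^{1,0}X$ we have $\iota_Z\omega=iZ^\flat$. Hence conjugation $P\mapsto e^{-i\omega}Pe^{i\omega}$ acts as follows:
\begin{equation}\label{cliff}
\begin{aligned}
c(\bar Z)&\mapsto-\iota_{\bar Z}, & c(Z)&\mapsto 2Z^\flat\wedge{}-\iota_Z,\\
\hat c(Z)&\mapsto\iota_Z, & \hat c(\bar Z)&\mapsto2\bar Z^\flat\wedge{}+\iota_{\bar Z}.
\end{aligned}
\end{equation}

Let $Z_1,\dots,Z_n$ be a local unitary frame. The operator $\mathsf N=-\frac12\sum_jc(Z_j)c(\bar Z_j)$ is a sum of $n$ commuting orthogonal projections and is independent of the frame. Let $W^q$ be its eigenbundle with eigenvalue $q$. Each $W^q$ is graded by the parity of forms and preserved by $\hat c$. Also, $\overline{W^q}=W^{n-q}$.

By \eqref{cliff}, $e^{-i\omega}\mathsf Ne^{i\omega}$ is the antiholomorphic degree plus an operator lowering that degree. Therefore
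\begin{equation}\label{filt}
W^0\oplus\dots\oplus W^q=e^{i\omega}\wedge\big(\Lambda^{*,0}\oplus\dots\oplus\Lambda^{*,q}\big).
\end{equation}

The following result is due to Cavalcanti. We include a proof to fix conventions.

\begin{proposition}[\cite{Cav}]\label{cav}
We have $d_H=\delta_++\delta_0+\delta_-$, where the three summands send sections of $W^q$ to sections of $W^{q+1}$, $W^q$ and $W^{q-1}$. Moreover,
\[
\delta_+^*=\delta_-,\qquad D=2i\delta_0,\qquad D^2=4(\delta_+\delta_-+\delta_-\delta_+).
\]
In particular, $D$ restricts to an operator $D_q$ on $W^q$.
\end{proposition}

\begin{proof}
By \eqref{conj} and \eqref{filt}, $d_H$ raises $q$ by at most one. Since $d_H$ is real, it also lowers $q$ by at most one.

The involution $\tau=(-1)^{\mathsf N}$ equals $i^nc(e_1)c(Je_1)\cdots c(e_n)c(Je_n)$ in an adapted orthonormal frame. So it is parallel for the Levi-Civita connection, anticommutes with $c$ and commutes with $\hat c$. Hence $\tau(v^\flat\wedge)\tau=\iota_v$. This gives $\tau d\tau=-d^*$ and $\tau(H\wedge)\tau=-(H\wedge)^*$. Thus
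\[
d_H^*=-\tau d_H\tau=\delta_+-\delta_0+\delta_- ,
\]
which proves the first two identities. The component of $d_H^2=0$ that preserves $q$ is $\delta_0^2+\delta_+\delta_-+\delta_-\delta_+=0$, which proves the third.
\end{proof}

Let $\bar X=(X,-J)$, with its complex orientation, and put
\[
\mathcal A_q=\ch(\Omega^q_{\bar X})\Td(\bar X)\in H^{\ev}(X,\QQ).
\]
We always take the index of $D_q$ from even forms to odd forms.

\begin{proposition}\label{ind}
For every complex vector bundle $V$ on $X$, the operator $D_q$ twisted by $V$ has index $(-1)^q\int_{\bar X}\ch(V)\mathcal A_q$. In particular, $\ind D_q=(-1)^q\chi^q$.
\end{proposition}

\begin{proof}
The symbol of $D$ at a covector $v^\flat$ is $-\hat c(v)$. By \eqref{cliff}, under $W^0=e^{i\omega}\wedge\Lambda^{*,0}$ the operator $\hat c(v)$ becomes $2(v^\flat)^{1,0}\wedge{}+\iota_{v^{1,0}}$. After rescaling each $\Lambda^{p,0}$ by a constant, this is a multiple of the symbol of $\partial+\partial^*$, the Dolbeault operator of $\bar X$.

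The action of $c$ gives an isomorphism $\Lambda^qT^{1,0}X\otimes W^0\to W^q$. It shifts parity by $q$ and intertwines $\hat c$ up to the sign $(-1)^q$. The metric identifies $\Lambda^qT^{1,0}X$ with $\Omega^q_{\bar X}$. The first claim now follows from the Atiyah--Singer theorem. The second follows because $X$ and $\bar X$ have the same Hodge numbers.
\end{proof}

\begin{lemma}\label{kernel}
The kernel of $D_0$ consists of the forms $e^{i\omega}\wedge\phi$, where $\phi$ is a section of $\Lambda^{*,0}$ satisfying \eqref{hol}. Every such $\phi$ is $\partial$-closed.
\end{lemma}

\begin{proof}
Let $\psi=e^{i\omega}\wedge\phi$. Since $\delta_-\psi=0$, Proposition \ref{cav} gives $\|D\psi\|=2\|\delta_+\psi\|$. By \eqref{conj},
\[
d_H\psi=e^{i\omega}\wedge\partial\phi+e^{i\omega}\wedge(\db\phi+2i\,\partial\omega\wedge\phi).
\]
By \eqref{filt}, $\delta_+\psi=0$ if and only if the second summand vanishes. In that case $D\psi=0$, so $d_H\psi=0$ and $\partial\phi=0$.
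\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
We have $\Hh=\bigoplus_q\Hh^q$, where $\Hh^q=\ker D_q$. By Proposition \ref{ind}, $(-1)^q\chi^q=\dim\Hh^q_\ev-\dim\Hh^q_\odd$. The inequalities follow from \eqref{bound}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $f:X\to M=\Gamma\backslash N$ be a homotopy equivalence, and fix $q$. Choose a relatively compact fundamental domain in the universal cover $\tilde X$. Let $\Hs$ be the graded Hilbert space of $L^2$ sections of $W^q$ over it. Then $L^2(\tilde X,W^q)=\Hs\otimes\ell^2\Gamma$.

Choose an odd increasing function $\vartheta$, with limits $\pm1$ and $\vartheta'(0)>0$, whose derivative is a Schwartz function with compactly supported Fourier transform. Let $F=\vartheta(D_q)$, computed on $\tilde X$. By finite propagation speed, $F$ is a \emph{finite} sum
\[
F=\sum_\gamma F_\gamma\otimes\gamma\in B(\Hs)\otimes\CC\Gamma .
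\]
It is odd and self-adjoint, $\|F\|\le1$, and $1-F^2$ has compact coefficients. Its index in $K_0(C^*\Gamma)$ is the image of $f_*[D_q]$ under assembly.

The image of $F$ in $B(\Hs)\otimes\CC G_i$ is $\vartheta(D_q)$ computed on $X_i=\tilde X/\Gamma_i$; we also denote it by $F$. We identify an element $a$ of a group ring with $1\otimes a$.

\subsection{Central elements}

\begin{lemma}\label{gap}
For each $i<2n$ there are $l\ge1$ and $c_0>0$ such that $F^2\ge c_0|z_i-1|^{2l}$ on $\Hs\otimes\ell^2G_i$.
\end{lemma}

\begin{proof}
Write $z=z_i$ and triangulate $X$. The chain complex of $X_i$ is a bounded complex of finitely generated free $\CC G_i$-modules, with homology $H_*(\Gamma_i,\CC)$. By (N2), a power of the central element $z-1$ acts as zero on homology. In a complex of projective modules concentrated in degrees $0,\dots,2n$, a composite of $2n+1$ chain maps that vanish on homology is null-homotopic. So some power $b$ of $z-1$ is null-homotopic over $\CC G_i$.

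Let $\Omega_{(2)}$ be the complex of $L^2$ forms on $X_i$ with $L^2$ differential, with the graph norm. It is chain homotopy equivalent to the complex of $\ell^2$ cochains, through bounded $G_i$-equivariant operators. This is the $L^2$ de Rham theorem \cite{Dod,GKS}, in the form given by the \v Cech--de Rham argument. Hence $b=dh+hd$ on $\Omega_{(2)}$, where $h$ is bounded, equivariant and of degree $-1$.

It follows that $d_Hh+hd_H=b-\nu$, where $\nu=(H\wedge)h+h(H\wedge)$. The operator $\nu$ commutes with $d_H$ and with $z$. It raises degree by two, so $\nu^{n+1}=0$. Therefore
\[
b':=b^{n+1}=d_Hh'+h'd_H,\qquad h'=h\sum_{j=0}^nb^j\nu^{n-j}.
\]
The operator $b'$ is normal, and both $b'$ and $b'^*$ commute with $h'$ and $d_H$. The graph norms of $d$ and $d_H$ are equivalent. So for a smooth compactly supported form $v$,
\begin{align*}
\|b'v\|^2&=\langle h'b'^*v,d_H^*v\rangle+\langle h'd_Hv,b'v\rangle\\
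&\le C\big(\|b'v\|+\|d_Hv\|\big)\|d_H^*v\|+C\|d_Hv\|\,\|b'v\| .
\end{align*}
Thus $\|b'v\|\le C'\|Dv\|$. Now restrict to $W^q$. The operators $z$ and $D_q$ commute, and $\vartheta(x)^2$ is bounded below by a positive multiple of $\min\{x^2,1\}$. The lemma follows from the spectral theorem.
\end{proof}

\subsection{The augmentation ideal}

Fix a finite symmetric generating set of $\Gamma$, and use its images to define word lengths in the groups $G_i$. For $G=G_i$ and $k\ge0$, consider the Banach $*$-algebra
\[
\B^k(G)=\Big\{\sum_{\gamma\in G}T_\gamma\otimes\gamma\ :\ T_\gamma\in B(\Hs),\ \sum_\gamma(1+|\gamma|)^k\|T_\gamma\|<\infty\Big\}.
\]
Let $I(G)\subset\CC G$ be the augmentation ideal. Products of subspaces will mean their linear spans. The next proposition extends Lemma \ref{gap} to non-central elements.

\begin{proposition}\label{ideal}
For every $i$ and $k$ there is $K$ such that $I(G_i)^K\subset\B^k(G_i)F^2$.
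\end{proposition}

\begin{proof}
We use descending induction on $i$. For $i=2n$ the group is trivial and $I(G_i)=0$. Let $i<2n$, and write $G=G_i$, $z=z_i$, $\B^k=\B^k(G)$ and $I=I(G)$. We first establish three facts.

\smallskip
\emph{(a) For every $k$ there is $L$ such that $(z-1)^L\in\B^kF^2$.}

Put $T_j=(z-1)^L(1-F^2)^j$. By Lemma \ref{gap}, its operator norm on $\Hs\otimes\ell^2G$ is at most
\[
\sup_{x\ge0}x^Le^{-c_0jx^{2l}}=O(j^{-L/2l}).
\]
Each coefficient of $T_j$ obeys the same bound, and $T_j$ is supported in a ball of radius $O(j)$. If $G$ has growth degree $r_0$, the norm of $T_j$ in $\B^k$ is therefore $O(j^{k+r_0-L/2l})$. For large $L$ the series $S=\sum_{j\ge0}T_j$ converges in $\B^k$. Since $T_jF^2=T_j-T_{j+1}$, we get $SF^2=(z-1)^L$.

\smallskip
\emph{(b) For every $k$ there is $K$ such that $I^K\subset\B^kF^2+(z-1)\B^k$.}

Let $\bar G=G/\langle z\rangle=G_{i+1}$. Choose a section $\sigma:\bar G\to G$ that preserves word length. For $\gamma\in G$ we have $\gamma=\sigma(\bar\gamma)z^m$, with $|m|$ polynomially bounded in $|\gamma|$ by (N1). So $\gamma-\sigma(\bar\gamma)$ is $z-1$ times an element whose norm in $\B^k$ is polynomially bounded in $|\gamma|$. Consequently, for some $k'\ge k$, the kernel of $\B^{k'}(G)\to\B^{k'}(\bar G)$ lies in $(z-1)\B^k$.

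Choose $K$ by the induction hypothesis for $\bar G$ and $k'$. If $a\in I^K$, its image is $\bar SF^2$ for some $\bar S\in\B^{k'}(\bar G)$. Lift $\bar S$ to $S\in\B^{k'}(G)$ using $\sigma$. Then $a-SF^2$ lies in the above kernel.

\smallskip
\emph{(c) For all $k$ and $K$ we have $I^K\B^{k+K}\subset\B^kI^K$.}

Fix $g_1,\dots,g_K\in G$, let $\gamma\in G$ and put $r=1+|\gamma|$. Telescoping along words shows that
\[
(g_K-1)\gamma=(g_K\gamma-1)-(\gamma-1)
\]
is a sum of $O(r)$ terms $\pm u(s-1)$, with $s$ a generator and $|u|=O(r)$. By induction on $K$, the element $(g_1-1)\cdots(g_K-1)\gamma$ is a sum of $O(r^K)$ terms $\pm u(s_1-1)\cdots(s_K-1)$, with $|u|=O(r)$. There are finitely many tuples of generators $(s_1,\dots,s_K)$, and (c) follows.

\smallskip
We now prove, by induction on $j$, that for every $k$ there is $K$ with
\begin{equation}\label{iter}
I^K\subset\B^kF^2+(z-1)^j\B^k .
\end{equation}
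The case $j=1$ is (b). Given $k$, choose $K_1$ by (b). Then choose $K_2$ so that \eqref{iter} holds for $j$ and $k+K_1$. Using (c), then (b), and the centrality of $z$, we obtain
\begin{align*}
I^{K_1+K_2}&\subset\B^kF^2+(z-1)^jI^{K_1}\B^{k+K_1}\\
&\subset\B^kF^2+(z-1)^j\B^kI^{K_1}\ \subset\ \B^kF^2+(z-1)^{j+1}\B^k .
\end{align*}
This proves \eqref{iter}. Taking $j=L$ and applying (a) completes the induction on $i$.
\end{proof}

From now on, let $I=I(\Gamma)$. Taking adjoints in Proposition \ref{ideal}, we can fix $K$ such that
\begin{equation}\label{divide}
I^K\subset\B^0(\Gamma)F^2\ \cap\ F^2\B^0(\Gamma).
\end{equation}

\subsection{Passing to a larger lattice}

Let $\Gamma'\supset\Gamma$ be a lattice of $N$, and let $r=[\Gamma':\Gamma]$. Put $A=C^*\Gamma$ and $A'=C^*\Gamma'$. The algebra $\B^0(\Gamma)$ acts on both $\Hs\otimes A$ and $\Hs\otimes A'$. The proof below uses asymptotically commuting operators, in the manner of Connes and Higson \cite{CH}.

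\begin{proposition}\label{transfer}
The class $\ind F\in K_0(A)$ lies in the image of the restriction map $K_0(A')\to K_0(A)$.
\end{proposition}

\begin{proof}
Let $k_t$ and $k'_t$ be the operators \eqref{kt} on $\Hs\otimes A$ and $\Hs\otimes A'$. We write $P_t\approx Q_t$ if $\|P_t-Q_t\|\to0$ as $t\to\infty$. First,
\begin{equation}\label{small}
ak_t\approx0\quad\text{and}\quad ak'_t\approx0\qquad\text{for all }a\in I.
\end{equation}
For $a\in I^K$ this follows from \eqref{divide}, because $\|F^2k_t\|=O(t^{-2})$. The general case follows by repeated use of $\|ak_t\|^2\le\|k_t\|\,\|a^*ak_t\|$. The same argument applies to $k'_t$.

\smallskip
\emph{An almost central projection.} Let $\Lambda\subset\Gamma$ be a normal subgroup of finite index in $\Gamma'$, with augmentation ideal $I_\Lambda$. The two-sided ideal
\[
\mathcal J=\CC\Gamma'\,I_\Lambda^{2K}=I_\Lambda^K\,\CC\Gamma'\,I_\Lambda^K
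\]
is stable under $*$ and has finite codimension. By (N3), there are no non-trivial extensions, in either order, between the trivial module and another simple module of $\CC\Gamma'/\mathcal J$. So the trivial module forms a block of this finite-dimensional algebra. The corresponding central idempotent is fixed by $*$. Lift it to an element $e=e^*\in\CC\Gamma'$. Then
\[
e^2-e\in\mathcal J,\qquad[e,\gamma]\in\mathcal J\quad(\gamma\in\Gamma'),
\]
and the image of $e$ in $\CC[\Gamma'/\Lambda]$ is the averaging idempotent.

By \eqref{small}, $(e^2-e)k'_t\approx0$. By \eqref{divide}, the finite sum $[e,F]=\sum F_\gamma\otimes[e,\gamma]$ equals $F^2SF^2$ for a bounded operator $S$. Hence
\[
\big\|[e,(tF\pm i)^{-1}]\big\|\le t\,\|S\|\,\big\|F^2(tF\pm i)^{-1}\big\|^2\le\|S\|/t .
\]
By the Stone--Weierstrass theorem, $[e,\varphi(tF)]\approx0$ for all $\varphi\in C_0(\RR)$. As $e$ commutes with $\varepsilon$, we get $[e,k'_t]\approx0$. Therefore
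\[
(-\varepsilon+ek'_te)^2-1\approx e\big((-\varepsilon+k'_t)^2-1\big)=0 .
\]
So for large $t$ the operator $ek'_te$ is admissible and defines a class $y\in K_0(A')$.

\smallskip
\emph{The restriction of $y$.} Regard $A'$ as a Hilbert $A$-module, with orthonormal basis a set of coset representatives $g_1,\dots,g_r$ of $\Gamma'/\Gamma$. Let $u:A\to A'$ be the inclusion, so that $k'_tu=uk_t$. Put $w=\sqrt r\,eu$.

The operator $w^*w$ is multiplication by $r$ times the part of $e^2$ supported on $\Gamma$. This element has augmentation $1$. So \eqref{small} gives
\begin{equation}\label{iso1}
(w^*w-1)k_t\approx0 .
\end{equation}

The operator $ww^*-e=r\,euu^*e-e$ is an $r\times r$ matrix over $\CC\Gamma$. It induces zero on $\CC[\Gamma'/\Lambda]$. Indeed, there $e$ projects onto the constants, and $uu^*$ restricts functions to a subset of density $1/r$. So the entries of $ww^*-e$ lie in $\CC\Gamma\,I_\Lambda$. An element $\lambda\in\Lambda$ acts on $A'$ as the diagonal matrix with entries $g_j^{-1}\lambda g_j$. Hence $ww^*-e$ is a finite sum of terms $T(\lambda-1)$, with $T$ bounded and $\lambda\in\Lambda$. By \eqref{small}, $(ww^*-e)k'_t\approx0$. Taking adjoints, we conclude that
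\begin{equation}\label{iso2}
wk_tw^*=r\,ek'_tuu^*e\approx k'_tww^*\approx k'_te\approx ek'_te .
\end{equation}

Finally, consider the maps $w_\theta=(\cos\theta,\,w\sin\theta):A\to A\oplus A'$ for $0\le\theta\le\pi/2$. By \eqref{iso1}, $(w_\theta^*w_\theta-1)k_t\approx0$ uniformly in $\theta$. Hence $(-\varepsilon+w_\theta k_tw_\theta^*)^2\approx1$ uniformly in $\theta$. For large $t$, the operators $w_\theta k_tw_\theta^*$ thus form an admissible path from $k_t\oplus0$ to $0\oplus wk_tw^*$. Together with \eqref{iso2}, this shows that $y$ restricts to $[k_t]=\ind F$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma'\supset\Gamma$ be a lattice, and let $p:M\to M'=\Gamma'\backslash N$ be the covering map. The manifold $M'$ is parallelizable. By Poincar\'e duality, every class in $K_0(M')$ is that of the Dirac operator twisted by some $\beta\in K^0(M')$.

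By Proposition \ref{transfer} and Section \ref{index}, we can choose $\beta$ so that $f_*[D_q]$ is the class of the Dirac operator of $M$ twisted by $p^*\beta$. Pair both classes with arbitrary vector bundles on $M$, whose Chern characters span $H^\ev(M,\QQ)$. Proposition \ref{ind} gives
\[
\mathcal A_q=\pm f^*p^*\ch(\beta).
\]
Let $j>0$ and $x\in H_{2j}(X,\ZZ)$. Since $j!\ch_j(\beta)$ is an integral class,
\[
j!\,\langle\mathcal A_q,x\rangle=\pm\big\langle j!\ch_j(\beta),\,p_*f_*x\big\rangle
\]
is an integer. By (N4), we can choose $\Gamma'$ so that $p_*f_*x$ is divisible by any prescribed positive integer. Hence $\langle\mathcal A_q,x\rangle=0$.

So every $\mathcal A_q$ is concentrated in degree zero. The case $q=0$ gives $\Td(\bar X)=1$. The case $q=1$ then gives $\ch(\Omega^1_{\bar X})=n$. Thus all rational Chern classes of $X$ vanish.

For the last assertion take $q=0$. Since $\chi^0=0$, the spaces $\Hh^0_\ev$ and $\Hh^0_\odd$ have the same dimension. Suppose that both vanish. Then $F$ is invertible in the trivial representation of $\Gamma$. A non-trivial irreducible unitary representation factors through some $G_i$ in which $z_i$ acts by a scalar different from $1$. As $G_i$ is amenable, the inequality of Lemma \ref{gap} holds in this representation, so $F$ is invertible there too.

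Therefore $F^2$ is invertible in every irreducible representation of the unitization of $\mathcal K(\Hs)\otimes C^*\Gamma$, and hence is invertible. So $\ind F=0$, and $f_*[D_0]=0$. This contradicts Proposition \ref{ind}, because $\mathcal A_0=1$. Thus $\Hh^0_\odd\neq0$. By Lemma \ref{kernel}, the lowest component of a non-zero odd solution of \eqref{hol} is a closed holomorphic form of odd degree.
\end{proof}

\section{A K\"ahler criterion}\label{last}

\subsection{The criterion}
Recall that $X$ is \emph{Hermitian-symplectic} if it has a closed real $2$-form whose $(1,1)$-part is positive definite. By \cite{V}, every compact Hermitian-symplectic manifold is K\"ahler.

\begin{lemma}\label{eta}
The number $\eta_0$ is $0$ or $1$. If $\eta_0=1$, then $X$ is Hermitian-symplectic. If $X$ is K\"ahler, then $\eta_p=h^{p,0}=h_A^{p,0}$ for all $p$.
\end{lemma}

\begin{proof}
Holomorphic functions are constant, so $\eta_0\le1$. Suppose that $1+\phi_2+\cdots$ solves \eqref{hol}, and put $\sigma=\phi_2/2i$. Then $\partial\omega+\db\sigma=0$, and $\partial\sigma=0$ by Lemma \ref{kernel}. So $\omega+\sigma+\bar\sigma$ is closed.

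If $X$ is K\"ahler, the $\partial\db$-lemma gives a $(2,0)$-form $\sigma$ with $\partial\omega+\db\sigma=0$. Then $e^{2i\sigma}\wedge\zeta$ solves \eqref{hol} for every holomorphic form $\zeta$. So $\eta_p=h^{p,0}$, and the $\partial\db$-lemma also gives $h^{p,0}=h^{p,0}_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Filter the solutions of \eqref{hol} by their lowest degree. Lemma \ref{kernel} gives $\dim\Hh^0_\ev=\sum_{p\ \ev}\eta_p$ and $\dim\Hh^0_\odd=\sum_{p\ \odd}\eta_p$. By Proposition \ref{ind},
\begin{equation}\label{todd}
\sum_p(-1)^ph^{0,p}=\chi(X,\Oo_X)=\sum_p(-1)^p\eta_p .
\end{equation}

Let $e_p$ be the dimension of the space of $\partial$-exact holomorphic $p$-forms. The group $H_A^{p,0}$ is the space of $\partial\db$-closed $(p,0)$-forms modulo the $\partial$-exact ones. The map $\alpha\mapsto\partial\alpha$ sends it onto the $\partial$-exact holomorphic $(p+1)$-forms, with kernel $H_\partial^{p,0}\cong\overline{H_{\db}^{0,p}}$. Hence
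\[
h_A^{p,0}=h^{0,p}+e_{p+1}.
\]
The forms counted by $\eta_p$ are holomorphic and $\partial$-closed. Mapping them to $H_\partial^{p,0}$ shows that $\eta_p\le h^{0,p}+e_p$. Apply this in \eqref{todd} for all even $p\ge2$. We obtain
\[
1-\eta_0\le\sum_{p\ \odd}\big(h^{0,p}+e_{p+1}-\eta_p\big)=\sum_{p\ \odd}\big(h_A^{p,0}-\eta_p\big).
\]
So the last sum is non-negative. If it is zero, then $\eta_0=1$, and $X$ is K\"ahler by Lemma \ref{eta} and \cite{V}. Conversely, it is zero on K\"ahler manifolds, again by Lemma \ref{eta}.

Finally, $h_A^{n,0}=h^{0,n}=h^{n,0}=\eta_n$ by Serre duality. So if $h_A^{p,0}=0$ for all odd $p<n$, the sum is at most zero, and therefore zero.
\end{proof}

\subsection{Applications}
The first two corollaries use \cite{V}. In the first, the K\"ahler property is decided by a single Chern number.

\begin{corollary}\label{noforms}
A compact SKT manifold with no non-zero holomorphic forms of positive degree has Todd genus $0$ or $1$. It is K\"ahler if and only if its Todd genus is $1$.
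\end{corollary}

\begin{proof}
By \eqref{todd}, the Todd genus equals $\eta_0$. Apply Lemma \ref{eta}.
\end{proof}

\begin{corollary}
Let $X$ be a compact SKT manifold with trivial canonical bundle and $h^{p,0}=0$ for $0<p<n$. If $n$ is not divisible by $4$, then $X$ is K\"ahler.
\end{corollary}

\begin{proof}
By \eqref{todd}, $\chi(X,\Oo_X)=\eta_0+(-1)^n$. Serre duality gives $h^{0,p}=h^{0,n-p}$. If $n\equiv2\pmod4$, it also gives a non-degenerate alternating form on $H^{n/2}(X,\Oo_X)$. So $\chi(X,\Oo_X)$ is even whenever $4\nmid n$. Hence $\eta_0=1$.
\end{proof}

\begin{corollary}
Let $X$ be a compact SKT manifold with finite coverings $X_j$ of degree $d_j$ such that $b_k(X_j)/d_j\to0$ for all $k\neq n$. Then $(-1)^{n-q}\chi^q\ge0$ for all $q$. If also $b_n(X_j)/d_j\to0$, then all $\chi^q$ vanish.
\end{corollary}

\begin{proof}
Apply Theorem \ref{betti} to $X_j$, and use $\chi^q(X_j)=d_j\chi^q(X)$.
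\end{proof}

\subsection{Examples}
The first two examples show that the SKT hypothesis cannot be dropped from Theorems \ref{main} and \ref{betti}.

\begin{example}[\cite{Som,Cat}]\label{ex-som}
Let $L$ be a line bundle of positive degree on an elliptic curve $E$, generated by two sections $s_1,s_2$. The four sections
\[
(s_1,s_2),\quad(is_1,-is_2),\quad(s_2,-s_1),\quad(is_2,is_1)
\]
of $L\oplus L$ are linearly independent over $\RR$ at every point. The quotient of $L\oplus L$ by the lattice they generate is a complex threefold diffeomorphic to $T^6$. Its first Chern class is the pull-back of $2c_1(L)$, which is non-zero. By Theorem \ref{main}, no complex structure on $T^6$ that is homotopic to this one through almost complex structures admits an SKT metric.
\end{example}

\begin{example}[\cite{LeB}]
The manifold $K3\times S^2$ has complex structures with arbitrarily large Todd genus $c_1c_2/24$. Here $b_\ev=48$ and $b_\odd=0$. By Theorem \ref{betti}, every SKT structure on it has Todd genus between $0$ and $48$.
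\end{example}

\begin{example}
A primary Kodaira surface is an SKT nilmanifold with $h_A^{1,0}=2$ and $\eta_1=1$, so the inequality of Theorem \ref{criterion} is strict. Its solutions of \eqref{hol} are spanned by a holomorphic $1$-form and a holomorphic $2$-form. Thus $\dim\Hh^0_\ev=\dim\Hh^0_\odd=1$, the least value allowed by the proof of Theorem \ref{main}. Hopf surfaces and projective spaces realize the two values of the Todd genus in Corollary \ref{noforms}.
\end{example}

\end{document}
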